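\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}

\title{Optimal Two-Particle Interferometry of Ultracold Molecules in a Randomly Filled Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interference between identical particles tests whether they share all of their internal quantum numbers. The Hanbury Brown and Twiss effect has been seen with ultracold molecules at a visibility of $54(13)\%$. However, this signal cannot establish that a whole gas is indistinguishable, and the optimal tests known for photons assume known input positions and no loss. Here we find theoretically the best linear interferometer for a lattice that is filled at random with probability $f$ and imaged with efficiency $\eta$, for $\eta f\le 1/2$. Interfering the sites in pairs gives a dark fringe of unit visibility, and $2\ln(1/\delta)/(\eta^2f\epsilon)$ dark images certify the joint indistinguishability of all the molecules to within $\epsilon$ at confidence $1-\delta$. We prove that for small $\epsilon$ no linear interferometer does better, including the prefactor, up to a relative correction of one over the mean molecule number. Far-field imaging of a large cloud requires at least of order $1/\epsilon^2$ images. The results apply equally to atoms and lossy photons.
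\end{abstract}
\maketitle

Seventy years ago, Hanbury Brown and Twiss (HBT) found that light from independent emitters produces correlated counts at two detectors~\cite{hbt}. The correlation arises because two particles can reach two detectors in two ways. Hong, Ou, and Mandel later used a beam splitter to make these two amplitudes cancel completely~\cite{hom}, and multiport interferometers extend the cancellation to many particles~\cite{tichy}. Any unobserved difference between the particles spoils the interference, so these effects serve as tests of indistinguishability.

With ultracold atoms, two-particle interference has been measured after time of flight (TOF)~\cite{folling,schellekens} and in tunnel-coupled wells~\cite{kaufman,islam}, and experiments have progressed to many-particle interference~\cite{young,quensen}. For molecules, Rosenberg \textit{et al.} used a quantum gas microscope to observe HBT bunching in clouds of about 56 NaRb molecules, with a visibility of $54(13)\%$~\cite{rosenberg}. The stronger property that the entire gas interferes ideally is measured by the weight $F$ of its internal state in the fully symmetric subspace. If $F\ge1-\epsilon$, every experiment that is blind to the internal state has statistics within $\epsilon$ of the ideal ones in total variation distance~\cite{shch15,robbio}. A mean pair visibility $V$ among $N$ particles guarantees only $F\ge1-(N-1)(1-V)/2$~\cite{englbrecht}, which for $N=56$ is uninformative unless $V$ exceeds $96\%$.

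Most methods for certifying many-particle indistinguishability were developed for photons. They include pairwise tests~\cite{brod,englbrecht} and Fourier interferometers~\cite{stanisic,sanz,schadow}. Stanisic and Turner showed that one distinguishable photon among $N$ can be revealed unambiguously with probability at most $1-1/N$~\cite{stanisic}, and Robbio \textit{et al.} recently certified $F\ge 1-\epsilon$ with an optimal $O(1/\epsilon)$ runs~\cite{robbio}. These two results concern known input modes with every particle counted. Shchesnovich has included loss without postselection, at a cost polynomial in the particle number~\cite{shch26}. The molecules of Ref.~\cite{rosenberg} occupy at most about $15\%$ of the sites, and imaging destroys them, so their initial positions are unknown. Here we determine the optimal cost of certification in this setting. The work is theoretical and reports no new measurement.

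We consider an even number $M$ of lattice sites, each independently holding one bosonic molecule with probability $f$. Each molecule is detected with probability $\eta$, and we write $\nu=\eta f$. The internal state includes every unresolved quantum number, such as the vertical motional state, and may be mixed, site dependent, or entangled. The fidelity $F$ refers to the molecules present before any loss and is averaged over the loading (Methods).

In each run, the sites are grouped into pairs according to one of $M-1$ fixed pairings, chosen at random. A balanced tunneling pulse acts on every pair, and the lattice is imaged. A coincidence is a pair with a molecule on each of its two sites. For indistinguishable molecules the two HBT amplitudes for a coincidence cancel~\cite{hom,kaufman}. The visibility is therefore unity for any cloud size, whereas the peaks seen in TOF lose contrast when they become narrower than a lattice site. This pair test needs no knowledge of the occupied sites and tolerates parity projection. Our first result is that, for $fM\ge4\ln M$, the probability $p$ of at least one coincidence obeys
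\begin{equation}
p\ge\tfrac12\min\!\left(\eta^2f,\tfrac12\right)(1-F)
\label{eq:rate}
\end{equation}
for every internal state. All proofs are given in the Supplementary Information. For $\eta^2f\le1/2$, a source with $F\le1-\epsilon$ then passes
\begin{equation}
T=\left\lceil\frac{2\ln(1/\delta)}{\eta^2f\epsilon}\right\rceil
\label{eq:T}
\end{equation}
runs without a coincidence with probability at most $\delta$. The ideal source always passes, and $T$ does not grow with the number of molecules.

At low filling most molecules are paired with an empty site, which suggests that mixing more sites should help. Our central result is that it does not. Consider any linear interferometer, with any number of outputs and number-resolving detectors. We call a detection record forbidden if the ideal source never produces it. Now let one uniformly chosen site carry, when occupied, an internal state orthogonal to the common state of all the others. For this impurity source,
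\begin{equation}
\Pr(\text{forbidden record})\le\frac{\nu^2}{2}\qquad\text{for }\nu\le\frac12 .
\label{eq:bound}
\end{equation}
The pair test attains this value, and equality requires every illuminated detector to receive amplitude from exactly two sites. The reason is that a detector fed by $m$ sites can be made dark only by the detection of at least $m/2$ other molecules from those sites. At low filling this is too rare to compensate for the additional partners.

A null test is one that raises an alarm only on forbidden records. Let $\Gamma$ be the supremum of the constants for which some null test has alarm probability at least $\Gamma(1-F)$ on every source. The impurity source has $1-F\ge f-1/M$, so Eqs.~(\ref{eq:rate}) and (\ref{eq:bound}) give
\begin{equation}
\frac{\eta^2f}{2}\le\Gamma\le\frac{\eta^2f}{2}\,\frac{1}{1-1/\bar N},\qquad \bar N=fM,
\label{eq:gamma}
\end{equation}
whenever $\nu\le1/2$ and $\bar N\ge4\ln M$.

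The same constant governs tests that use the full counting statistics, such as correlation functions of any order. Suppose that a test rejects the ideal source with probability at most $\alpha$ and accepts each source with $F\le1-\epsilon$ with probability at most $\delta<1-\alpha$. It may choose each interferometer using the earlier images. For $\nu\le1/2$, as $\epsilon\to0$ with the other parameters fixed, it needs
\begin{equation}
T\ge[1-o(1)]\left(1-\frac1{\bar N}\right)\frac{2\ln[(1-\alpha)/\delta]}{\eta^2f\epsilon}
\label{eq:all}
\end{equation}
images. The pair test matches this up to the factor $1-1/\bar N$ if it spends its allowance $\alpha$ on rejecting at random. For $\nu>1/2$ its cost remains optimal up to a constant factor. Some restriction on $\nu$ is necessary in Eq.~(\ref{eq:bound}). Three-port Fourier interferometers on triples of sites reveal the impurity with probability $2\nu^3/3$, by the three-particle result of Ref.~\cite{stanisic}, and this exceeds $\nu^2/2$ for $\nu>3/4$. We have not located the crossover between $1/2$ and $3/4$.

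Far-field TOF imaging is far from the optimum because every detector sees all the sites equally. For $\nu<1/2$, $\epsilon<f$, and $\alpha+\delta<1/2$, any analysis of such images requires
\begin{equation}
T\ge\frac{(1-\nu)(1-2\nu)}{\eta^3f\epsilon^2}\ln\frac1{2(\alpha+\delta)}
\label{eq:tof}
\end{equation}
in the limit of large $M$, even with perfect spatial resolution.

As an example, we take a uniform region of $M=400$ sites with $f=0.15$ and $\eta=0.97$, corresponding to the peak filling and detection losses of Ref.~\cite{rosenberg}. Then 425 images without a coincidence certify $F>0.9$ for a gas of 60 molecules on average, at $95\%$ confidence. No null test can do so with fewer than 416. Certifying $F>0.99$ takes about $4.2\times10^3$ images, while Eq.~(\ref{eq:tof}) with $\alpha=\delta=0.05$ requires more than $7\times10^4$ for a large cloud.

Molecules that share a site interact and can be lost. Neither effect invalidates the certificate, and neither does an unbalanced tunneling pulse, because an antisymmetric pair never occupies a single site. Equation~(\ref{eq:rate}) continues to hold. These imperfections can, however, cause a good source to fail. The residual coincidence probability of an identical pair must be small compared with $\epsilon/\bar N$, which is a demanding requirement on the pulse.

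To conclude, two-particle interference is the optimal linear probe of many-particle indistinguishability in a randomly loaded lattice at or below half filling. Setting $f=1$ gives the corresponding result for lossy photons: for transmission $\eta\le1/2$ and many photons, the optimal cost is $2\ln(1/\delta)/(\eta^2\epsilon)$ runs. A faster test must use a resource outside the class studied here, such as interactions, auxiliary particles, feed-forward within a run, or nondestructive detection of the occupied sites. The dipolar interactions of ground-state molecules make the first of these a natural next step.

\section{Methods}

Here we define the source, the pair test, and the class of competing measurements.

A source is a density operator $\rho$ on $\mathcal H^{\otimes M}$, where $\mathcal H$ is the internal space of one molecule and $\dim\mathcal H\ge2$. The occupied set $S$ contains each site independently with probability $f$, and the molecules carry the reduced state of $\rho$ on $S$. With $\Pi_S$ the projector that symmetrizes the factors in $S$,
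\begin{equation}
F=\mathbb E_S\Tr(\rho\,\Pi_S).
\end{equation}
The ideal source has the same pure state on every site. Different runs are independent, and loss is independent of the internal state. Loading that is nonuniform or correlated with the internal state is treated in the Supplementary Information.

The pair test uses $M-1$ pairings in which every two sites meet exactly once. One choice labels the sites by $\infty$ and the integers modulo $M-1$, with pairing $r$ joining $\infty$ to $r$ and $r+j$ to $r-j$. If $M$ is a power of two, one can instead join $x$ to the bitwise sum $x\oplus r$ for $r\ne0$, as in the swap-or-not shuffle~\cite{hmr}. This rule acts separately on the rows and columns of a rectangular array. Sites are brought together whether or not they are occupied, and we assume that transport and tunneling neither depend on nor alter the internal state. Testing disjoint terms of a Hamiltonian in parallel is a known strategy in state verification~\cite{zhu}.

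A linear interferometer is a matrix $U_{lx}$ with $U^\dagger U=1$, giving the amplitude from site $x$ to output $l$. It acts identically on all internal states, its other inputs are empty, and it is fixed during a run. The particles do not interact and are counted at every output. For free expansion, sums over $l$ become integrals. Finite pixels, parity projection, and additional loss only discard information, so the lower bounds on $T$ cover them.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHequation}{S\arabic{equation}}
\begin{center}
{\large\textbf{Supplementary Information}}
\end{center}

\section{Coincidence probability of the pair test}

We first prove Eq.~(\ref{eq:rate}). Let $X_{xy}$ exchange the internal states of sites $x$ and $y$. When both sites are occupied, a balanced pulse yields a coincidence exactly on the range of $A_{xy}=(1-X_{xy})/2$. Define
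\begin{equation}
H_r=\sum_{\{x,y\}\in r}A_{xy},\qquad g_j(z)=1-(1-z)^j .
\end{equation}
The function $g_j(z)$ is nondecreasing and concave both in the integer $j\ge0$ and in $z\in[0,1]$, and it vanishes when either is zero. The projectors in one pairing commute, and each pair is fully occupied and detected with probability $\nu^2$, independently of the others. Therefore $p=\Tr(\rho\hat p)$ and $1-F=\Tr(\rho B)$, where
\begin{equation}
\hat p=\frac1{M-1}\sum_r g_{H_r}(\nu^2),\qquad B=\mathbb E_S(1-\Pi_S).
\end{equation}
Both operators are linear combinations of permutations. It suffices to compare them in each irreducible representation $\lambda=(\lambda_1,\lambda_2,\dots)$ of the symmetric group. Let $k=M-\lambda_1$. Both vanish for $k=0$, so we take $k\ge1$ and set $K=\min(k,M/2)$. We use three standard facts~\cite{ds,fulton}.

First, $\lambda$ contains a vector invariant under all permutations of $\lambda_1$ chosen sites. This vector is fixed by $\Pi_S$ whenever $S$ avoids the other $k$ sites. Since $B$ commutes with all permutations, it is a scalar on $\lambda$, and evaluating it on this vector gives
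\begin{equation}
B\le g_k(f).
\label{eq:B}
\end{equation}

Second, by Pieri's rule, $\lambda$ contains a vector odd under $j$ disjoint transpositions only if it is obtained from a diagram of $M-2j$ boxes by adding $j$ vertical strips of two boxes. Each strip adds at most one box to the first row, so $j\le k$. A pairing has $M/2$ pairs, and hence $0\le H_r\le K$.

Third, the sum of all transpositions acts on $\lambda$ as $\sum_i[\binom{\lambda_i}2-(i-1)\lambda_i]$. Since every two sites meet once,
\begin{equation}
2\sum_rH_r=\sum_{i<j}\lambda_i\lambda_j+\sum_i(i-1)\lambda_i\ \ge\ K(M-K+1).
\label{eq:content}
\end{equation}
To see the inequality, note that $\sum_i(i-1)\lambda_i\ge k$. For $k\le M/2$ use $\sum_{i<j}\lambda_i\lambda_j\ge k(M-k)$. For $k>M/2$ use $\sum_{i<j}\lambda_i\lambda_j=(M^2-\sum_i\lambda_i^2)/2\ge Mk/2$.

Let $\kappa=\min(\eta^2f,1/2)$. Concavity gives $g_{H_r}(\nu^2)\ge(H_r/K)g_K(\nu^2)$ and $g_K(\nu^2)\ge g_K(\kappa f)\ge2\kappa g_K(f/2)$. With Eq.~(\ref{eq:content}),
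\begin{equation}
\hat p\ge\kappa\,\frac{M-K+1}{M-1}\,g_K(f/2).
\end{equation}
By Eq.~(\ref{eq:B}), the claim $\hat p\ge\kappa B/2$ follows from
\begin{equation}
2(M-K+1)\,g_K(f/2)\ge(M-1)\,g_k(f).
\label{eq:scalar}
\end{equation}
The assumption $fM\ge4\ln M$ gives $g_{M/2}(f/2)\ge1-e^{-fM/4}\ge1-1/M$. For $k>M/2$, the left side of Eq.~(\ref{eq:scalar}) is thus at least $(M+2)(1-1/M)\ge M-1$, as required.

For $k\le M/2$, Eq.~(\ref{eq:scalar}) is equivalent to
\begin{equation}
(M-1)\,[2g_k(f/2)-g_k(f)]\ge2(k-2)\,g_k(f/2).
\end{equation}
Color $k$ items independently, each red with probability $f/2$, blue with probability $f/2$, and otherwise blank. The square bracket is the probability that both colors occur. Given the position of the first red item, the other items are independent and each is blue with probability at least $f/2$. The bracket is therefore at least $g_k(f/2)g_{k-1}(f/2)$. Finally, concavity and $k-1\le M/2$ give
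\begin{equation}
(M-1)\,g_{k-1}(f/2)\ge2(k-1)\left(1-\frac1M\right)^2\ge2(k-1)\left(1-\frac2M\right)\ge2(k-2).
\end{equation}
This proves Eq.~(\ref{eq:rate}). Equation~(\ref{eq:T}) follows from $(1-p)^T\le e^{-pT}$.

\section{Arbitrary loading and imperfect pulses}

A weaker certificate holds for any loading with at most one molecule per site. Fix an occupied set of $N\ge2$ sites and any internal state on it, and let $H_r$ count only the fully occupied pairs. The second and third facts above apply with $N$ in place of $M$ and $K=\min(N-\lambda_1,N/2)$. In each nontrivial representation, $g_{H_r}(\eta^2)\ge\eta^2H_r/K$. The coincidence probability is then at least $\eta^2(N-K+1)/[2(M-1)]\ge\eta^2N/(4M)$. Averaging over the occupied set gives, for any $N_0$,
\begin{equation}
p\ge\frac{\eta^2N_0}{4M}\,\bigl[1-F-\Pr(N<N_0)\bigr].
\end{equation}

Next consider a two-site pulse with arbitrary tunneling and tilt, both independent of the internal state, and arbitrary on-site interactions and two-body loss. Any unitary on the two sites multiplies the state $(a^\dagger_{x\mu}a^\dagger_{y\mu'}-a^\dagger_{x\mu'}a^\dagger_{y\mu})|0\rangle$ by its determinant. This state has no double occupancy, so the on-site terms do not act on it, and it gives a coincidence with certainty. The measurement operator $E_{xy}$ for a coincidence thus satisfies $0\le E_{xy}\le1$ and $E_{xy}A_{xy}=A_{xy}$, which imply $E_{xy}\ge A_{xy}$. Hence $\bigotimes(1-\nu^2E_{xy})\le\bigotimes(1-\nu^2A_{xy})$, and $p$ can only increase. If an identical pair gives a coincidence with probability $\zeta$, the ideal source raises an alarm with probability at most $M\nu^2\zeta/2$ per image. This is small compared with $\eta^2f\epsilon/2$ when $\zeta\ll\epsilon/\bar N$.

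\section{Detection records of a general interferometer}

Uniform loss commutes with a linear interferometer, so we may apply it first and treat the sites as filled with probability $\nu$. We take $\nu<1$. A record $\bs=(l_1,\dots,l_n)$ lists the outputs at which molecules were detected, in random order. Let $P$ and $Q$ be its distributions for the ideal and impurity sources. For $\gamma\ge1$ we bound
\begin{equation}
e_\gamma=\sum_{\bs}[Q(\bs)-\gamma P(\bs)]_+ ,
\end{equation}
where $[\,\cdot\,]_+$ denotes the positive part. The total variation distance between $P$ and $Q$ is $e_1$, and the probability of a forbidden record is at most $e_\gamma$ for every $\gamma$.

Represent the occupied set by a basis state $|S\rangle$ of $M$ spins, with occupation operators $\hat n_x$ and hole operators $\hat h_x=1-\hat n_x$. For a vector $u\in\mathbb C^M$ define
\begin{equation}
L_u=\sum_xu_x\sigma_x^-,\qquad O_u=\sum_x|u_x|^2\,\hat h_x .
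\end{equation}
We write $L_l$ and $O_l$ when $u$ is the $l$th row of $U$, denoted $u^{(l)}$. To each record we associate the unnormalized vector $|\bs\rangle=L_{l_1}^\dagger\cdots L_{l_n}^\dagger|\emptyset\rangle/\sqrt{n!}$. Then $\sqrt{n!}\,\langle\bs|S\rangle$ is the permanent of $U$ with rows $\bs$ and columns $S$, so $|\langle\bs|S\rangle|^2$ is the probability that identical free bosons from $S$ produce $\bs$. The spins express only the single occupancy of the inputs. Since $\sum_lL_l^\dagger L_l=\sum_x\hat n_x$, induction on $n$ gives $\sum_{\bs}|\bs\rangle\langle\bs|=1$. Also $P(\bs)=\langle\bs|\omega|\bs\rangle$, where $\omega$ equals $\nu^n(1-\nu)^{M-n}$ on the $n$-particle sector.

The probability that the impurity reaches $l$ while the other $n$ molecules produce $\bs$ is
\begin{equation}
R(\bs,l)=\frac{\nu^{n+1}(1-\nu)^{M-n-1}}{M}\sum_x|U_{lx}|^2\sum_{S\not\ni x}|\langle\bs|S\rangle|^2=\frac{\nu}{M(1-\nu)}\langle\bs|\omega O_l|\bs\rangle .
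\label{eq:R}
\end{equation}
We compare it with
\begin{equation}
R_0(\bs,l)=\frac{n+1}{M}P(\bs,l)=\frac{\nu}{M(1-\nu)}\langle\bs|\omega L_lL_l^\dagger|\bs\rangle .
\label{eq:R0}
\end{equation}
When $N$ molecules are detected, the impurity site contributes none of them with probability $1-N/M$. On records of length $N$ we therefore have
\begin{equation}
Q=\bar R+(1-N/M)P,\qquad P=R_0+(1-N/M)P,
\label{eq:QP}
\end{equation}
where $\bar R$ is $R$ averaged over the orderings of the record. As $R_0$ is symmetric and the positive part is convex, $e_\gamma\le\sum_{\bs,l}[R-\gamma R_0]_+$. The operator $O_l-\gamma L_lL_l^\dagger$ commutes with $\omega$. Bounding it by its positive part and summing over $\bs$ gives
\begin{equation}
e_\gamma\le\frac\nu M\sum_l\phi_\gamma(u^{(l)}),\qquad
\phi_\gamma(u)=\frac{\Tr\bigl(\omega\,[O_u-\gamma L_uL_u^\dagger]_+\bigr)}{1-\nu}.
\label{eq:master}
\end{equation}
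Here $\phi_\gamma$ is homogeneous of degree two and $\sum_l\|u^{(l)}\|^2=M$. The optimization over interferometers is thus reduced to one over a single detector.

\section{Dark states of one detector}

As $\gamma\to\infty$, each eigenvalue of $O_u-\gamma L_uL_u^\dagger$ in a given number sector decreases either to $-\infty$ or to an eigenvalue of the compression of $O_u$ to $\ker L_u^\dagger$. With $\Pi_u$ the projector on this kernel, $\phi_\gamma(u)$ decreases to $\phi_\infty(u)=\Tr(\omega\Pi_uO_u)/(1-\nu)$. We show that if $u$ has $m$ nonzero entries, then
\begin{equation}
\phi_\infty(u)\le\|u\|^2\psi_m(\nu),\qquad
\psi_m(\nu)=\sum_{h=1}^{\lfloor m/2\rfloor}\frac hm\,d_{m,h}\,\nu^{m-h}(1-\nu)^{h-1},\qquad
d_{m,h}=\binom mh-\binom m{h-1}.
\label{eq:psi}
\end{equation}

The other $M-m$ sites factor out of the trace. On the remaining sites, set $D=\prod_x(u_x^*)^{\hat h_x}$ and $J^+=\sum_x\sigma_x^+$. Then $L_u^\dagger=D^{-1}J^+D$, so $\ker L_u^\dagger=D^{-1}\ker J^+$. The kernel of $J^+$ consists of the highest-weight states of $m$ spins. In the sector with $h$ holes it has dimension $d_{m,h}$ for $h\le m/2$ and is trivial otherwise.

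Fix $1\le h\le m/2$ and let the columns of $W$ be an orthonormal basis of $\ker J^+$ in that sector. Put $\theta_x=-\ln|u_x|^2$ and $\theta\cdot\hat h=\sum_x\theta_x\hat h_x$. In this sector the projector $\Pi_u$ is
\begin{equation}
\Pi_u^{(h)}=D^{-1}W\,(W^\dagger e^{\theta\cdot\hat h}W)^{-1}\,W^\dagger(D^{-1})^\dagger .
\end{equation}
It follows that
\begin{equation}
t_x\equiv\Tr(\Pi_u^{(h)}\hat h_x)=\frac{\partial\Phi}{\partial\theta_x},\qquad\Phi(\theta)=\ln\det(W^\dagger e^{\theta\cdot\hat h}W).
\end{equation}
By the Cauchy--Binet formula, the determinant is a sum of exponentials of linear functions of $\theta$ with nonnegative coefficients, so $\Phi$ is convex. It is also symmetric in the $\theta_x$, because $\ker J^+$ is invariant under permutations of the sites. Monotonicity of the gradient between $\theta$ and its image under an exchange of two coordinates gives $(\theta_x-\theta_y)(t_x-t_y)\ge0$. Equivalently, $(|u_x|^2-|u_y|^2)(t_x-t_y)\le0$, so the holes favor the weakly coupled sites. Summing over $x$ and $y$ and using $\sum_xt_x=h\,d_{m,h}$, we find
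\begin{equation}
\Tr(\Pi_u^{(h)}O_u)=\sum_x|u_x|^2t_x\le\|u\|^2\,\frac hm\,d_{m,h}.
\end{equation}
The sector $h=0$ contributes nothing. Weighting the others by $\nu^{m-h}(1-\nu)^h$ proves Eq.~(\ref{eq:psi}).

\section{Optimal number of sites per detector}

We have $\psi_1=0$ and $\psi_2(\nu)=\nu/2$. For $m\ge2$, substituting $n=m-h$ gives
\begin{equation}
\frac{\psi_m(\nu)}\nu=(m-1)\sum_{n=1}^{m-1}\binom{m-2}{n-1}\nu^{n-1}(1-\nu)^{m-1-n}\,a_n,\qquad a_n=\frac{[2n+1-m]_+}{n(n+1)}.
\end{equation}
The sequence $a_n$ is nondecreasing on this range, since for $a_n>0$ the inequality $a_{n+1}\ge a_n$ reduces to $n\le m-1$. A binomial average of a nondecreasing sequence is nondecreasing in $\nu$. Thus $\psi_m(\nu)\le2\nu\,\psi_m(1/2)$ for $\nu\le1/2$.

Evaluating $\psi_m(1/2)=2^{1-m}m^{-1}\sum_hh\,d_{m,h}$ gives
\begin{equation}
\begin{array}{c|ccccccc}
m&2&3&4&5&6&7&8\\ \hline
\psi_m(1/2)&\ 1/4\ &\ 1/6\ &\ 7/32\ &\ 7/40\ &\ 19/96\ &\ 19/112\ &\ 187/1024
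\end{array}
\end{equation}
For $m\ge9$ we use $h/m\le1/2$, after which the sum telescopes. Since $2^{-m}\binom m{\lfloor m/2\rfloor}$ is nonincreasing in $m$,
\begin{equation}
\psi_m(1/2)\le2^{-m}\binom m{\lfloor m/2\rfloor}\le\frac{126}{512}<\frac14 .
\end{equation}
Hence $\psi_m(\nu)\le\nu/2$ for $0<\nu\le1/2$, with equality only for $m=2$. Letting $\gamma\to\infty$ in Eq.~(\ref{eq:master}) proves Eq.~(\ref{eq:bound}) and the condition for equality. In the pair test, the impurity and its partner are both present and detected with probability $\nu^2$, and they then give a coincidence with probability $1/2$. The bound is attained.

\section{Number of images}

A set of $N$ molecules that includes one orthogonal impurity has symmetric weight $1/N$. The impurity source therefore has $1-F=f-g_M(f)/M\ge f-1/M$, which completes the proof of Eq.~(\ref{eq:gamma}). For $\epsilon\le f-1/M$, mix it into the ideal source with weight
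\begin{equation}
w=\frac{\epsilon}{f-1/M}.
\end{equation}
The mixture has $F\le1-\epsilon$ and record distribution $P_w=(1-w)P+wQ$. A test that never rejects the ideal source must accept unless some record is forbidden. For $\nu\le1/2$ this gives $\delta\ge(1-w\nu^2/2)^T$, the bound used in the numerical example.

Now allow false alarms, still with $\nu\le1/2$, and fix $\xi>0$. The sets of unit vectors with $\phi_\gamma(u)\ge\nu/2+\xi$ are compact and shrink as $\gamma$ grows. Their intersection is empty by the preceding two sections, so one of them is empty. For that value of $\gamma$, Eq.~(\ref{eq:master}) gives $e_\gamma\le q\equiv\nu(\nu/2+\xi)$ for all interferometers simultaneously. On the support of $P$ define
\begin{equation}
\ell=\min(Q/P,\gamma),\qquad\widetilde P=P\,\frac{1-w+w\ell}{1-we_\gamma}.
\end{equation}
The mean of $\ell$ under $P$ is $1-e_\gamma$, so $\widetilde P$ is normalized. We have $P_w\ge(1-wq)\widetilde P$. For $w\le1/2$ we also have $|\widetilde P/P-1|\le2w\gamma$, so the relative entropy satisfies $\mathcal D(\widetilde P\|P)\le4w^2\gamma^2$. These bounds hold for every interferometer and hence for adaptive choices. We apply the chain rule and Pinsker's inequality, which bounds total variation distance by $\sqrt{\mathcal D/2}$~\cite{tsybakov}. The test then accepts $T$ records drawn from $\widetilde P$ with probability at least $1-\alpha-w\gamma\sqrt{2T}$, and so
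\begin{equation}
\delta\ge(1-wq)^T\bigl(1-\alpha-w\gamma\sqrt{2T}\bigr).
\end{equation}
Along any sequence with $w\to0$ and $wT$ bounded, the last term vanishes. It follows that $\liminf wT\ge q^{-1}\ln[(1-\alpha)/\delta]$. Letting $\xi\to0$ proves Eq.~(\ref{eq:all}).

For general $\nu$, the spin commutation relations give
\begin{equation}
O_u-L_uL_u^\dagger=\sum_x|u_x|^2\hat n_x-L_u^\dagger L_u\le\sum_x|u_x|^2\hat n_x .
\label{eq:comm}
\end{equation}
Equation~(\ref{eq:master}) then yields $e_1\le\nu^2/(1-\nu)$. In addition $e_1\le\nu$, the probability that the impurity is present and detected. Together these give $e_1\le2\nu^2$ for all $\nu\le1$. Coupling the records of $P$ and $P_w$ run by run shows that $\alpha+\delta\ge(1-we_1)^T$. At fixed error probabilities and small $\epsilon$, every test therefore needs at least of order $1/(\eta^2f\epsilon)$ images. By Eq.~(\ref{eq:rate}), the pair test needs at most $\lceil4\ln(1/\delta)/(\eta^2f\epsilon)\rceil$.

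\section{Time-of-flight imaging}

In the far field, every site produces the same density envelope, so $|U_{lx}|^2=c_l$ is independent of $x$. On the $n$-particle sector $O_l=c_l(M-n)$, and Eq.~(\ref{eq:comm}) gives $L_lL_l^\dagger\ge c_l(M-2n)$. For $n<M/2$, Eqs.~(\ref{eq:R}) and (\ref{eq:R0}) then imply $R\le R_0(M-n)/(M-2n)$. Choose $b$ with $\nu<b<1/2$. By Eq.~(\ref{eq:QP}), records of length $N\le bM$ satisfy
\begin{equation}
-b\,P\le Q-P\le\frac{b^2}{1-2b}\,P .
\end{equation}
The two sources have the same distribution of $N$, so $Q/P-1$ has zero mean under $P$ at each such $N$. A variable with zero mean that lies in $[-y_1,y_2]$ has variance at most $y_1y_2$, which here is $b^3/(1-2b)$. At these values of $N$ we use $\mathcal D(P\|P_w)\le\sum(P-P_w)^2/P_w$ for the conditional distributions, together with $P_w\ge(1-b)P$. For larger $N$ we use $P_w\ge(1-w)P$. The result is
\begin{equation}
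\mathcal D(P\|P_w)\le\frac{w^2b^3}{(1-b)(1-2b)}+\Pr(N>bM)\ln\frac1{1-w}.
\end{equation}
As $M\to\infty$, $w\to\epsilon/f<1$ and the binomial tail vanishes. Letting $b$ decrease to $\nu$ bounds the limiting relative entropy per image by $\eta^3f\epsilon^2/[(1-\nu)(1-2\nu)]$. The Bretagnolle--Huber inequality $\alpha+\delta\ge\frac12e^{-T\mathcal D(P\|P_w)}$~\cite{tsybakov} then gives Eq.~(\ref{eq:tof}).

\end{document}
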